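\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathrm X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\mathsf D}
\newcommand{\Np}{\mathcal N_p}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The critical exponent for the normalized $p$-Laplacian]{The critical exponent in second-order estimates\\ for the normalized $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
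Let $p>2$ and $1<q\le2$. We prove that the normalized $p$-Laplacian controls the Hessian in $L^q$ on every compact $\RCD(0,N)$ space when $q>N(p-1)/(N+p-2)$, with an explicit constant. At and below this exponent the estimate fails, already in Euclidean space. In particular, the Cordes range $p<3+\frac2{n-2}$ is exactly the range of the $L^2$ estimate in $\R^n$. If $n\ge4$ and $p\ge17$, the estimate fails for every $q\in(1,\infty)$. The same critical exponent governs the Sobolev estimates for the gradient, for all $p>2$.
\end{abstract}

\maketitle

\noindent\underline{Keywords}: normalized $p$-Laplacian, RCD spaces, Calder\'on--Zygmund estimates, Cordes condition, obstacle problem.

\section{Introduction and main results}

The Calder\'on--Zygmund inequality says that the Laplacian controls all second derivatives in $L^q(\R^n)$ for $1<q<\infty$. Its natural counterpart for the $p$-Laplacian involves the \emph{normalized} operator
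\[
\Np u:=\Delta u+(p-2)\frac{\Hess u(\nabla u,\nabla u)}{|\nabla u|^2},
\]
where the second term is set to zero on $\{\nabla u=0\}$. This operator is uniformly elliptic and satisfies $\Delta_pu=|\nabla u|^{p-2}\Np u$. The question is for which exponents one has
\begin{equation}\label{eq:CZ}\tag{$\mathrm{CZ}_q$}
\|\Hess u\|_{L^q(\R^n)}\le C\|\Np u\|_{L^q(\R^n)}\qquad\forall\,u\in C_c^\infty(\R^n).
\end{equation}

The theory of Cordes and Talenti \cite{Co,Ta} gives $(\mathrm{CZ}_2)$ when
\begin{equation}\label{eq:cordes}
1<p<3+\frac2{n-2},
\end{equation}
and Campanato \cite{Ca} extended it to $q$ close to $2$. Manfredi and Weitsman \cite{MW} deduced that $p$-harmonic functions belong to $W^{2,2}_{\rm loc}$ in the range \eqref{eq:cordes}. For related Hessian estimates see \cite{AR,DPZZ,Sa}, and see \cite{LO} for a weighted version of $(\mathrm{CZ}_2)$ used in the proof of the $C^{p'}$ conjecture.

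Benatti and Violo \cite{BV} carried this method over to $\RCD(K,N)$ spaces, which are metric measure spaces with a synthetic lower Ricci bound and upper dimension bound. For $K=0$ their results hold in the range \eqref{eq:cordes}, with $N$ in place of $n$. Schulz and Violo \cite{SV} later removed the restriction on $p$ from the Lipschitz estimate and from the Sobolev estimate for $|\nabla u|^{p-2}\nabla u$. In the Euclidean setting, Kim \cite{Kim} went slightly beyond \eqref{eq:cordes} for the Hessian of $p$-harmonic functions. One may therefore suspect that \eqref{eq:cordes} only reflects a method of proof.

We show that for \eqref{eq:CZ} this is not so. The threshold in \eqref{eq:cordes} is one point of a critical curve, given for $p>2$ by
\begin{equation}\label{eq:qN}
q_N:=\frac{N(p-1)}{N+p-2}.
\end{equation}
This number increases with $N$. Moreover $q_1=1$, and $q_N<2$ if and only if $(p-3)(N-2)<2$.

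\begin{theorem}[Estimate above the critical exponent]\label{thm:pos}
Let $(\X,\mathsf d,\mm)$ be a compact $\RCD(0,N)$ space with $N\in[2,\infty)$, and let $p>2$ and $q_N<q\le2$. For every $u\in\dom(\Delta)$ and every $\nu\in L^0(T\X)$ with $|\nu|\le1$,
\begin{equation}\label{eq:main}
\max\big\{\|\Hess u\|_{L^q},\|\Delta u\|_{L^q}\big\}\le\frac q{q-q_N}\,\big\|\Delta u+(p-2)\Hess u(\nu,\nu)\big\|_{L^q}.
\end{equation}
In particular, \eqref{eq:main} holds with $\Np u$ on the right-hand side.
\end{theorem}

The freedom in $\nu$ means that the theorem also covers the regularized and frozen operators of \cite{BV}. For $q=2$ the estimate is contained there, up to the value of the constant. In the plane, the range $q_2<q\le2$ is known from quasiconformal methods \cite{AIS,AIM}.

For linear operators with measurable coefficients, counterexamples to $W^{2,q}$ estimates are classical \cite{Ur}. They do not settle \eqref{eq:CZ}, because there the coefficients are dictated by the function itself. The next result shows that this constraint does not lower the critical exponent. We write
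\[
\alpha_p:=\frac{p+\sqrt{p^2+12p-12}}{6(p-1)}
\]
for the optimal H\"older exponent of the gradient of planar $p$-harmonic functions, $p>2$ \cite{IM}.

\begin{theorem}[Failure of the estimate]\label{thm:neg}
Let $p>2$ and $1<q<\infty$. Suppose that either
\begin{enumerate}[label=\roman*)]
\item $n\ge2$ and $q\le q_n$, or
\item $n\ge3$ and $q\ge2/(1-\alpha_p)$.
\end{enumerate}
Then \eqref{eq:CZ} is false. Moreover, there is a compactly supported function $u$, smooth outside the origin and of class $C^{1,\gamma}(\R^n)$ for all $\gamma<1$, such that $\Np u\in L^q(\R^n)$ and $u\notin W^{2,q}_{\rm loc}(\R^n)$.
\end{theorem}

\begin{cor}[The exact range]\label{cor:range}\
\begin{enumerate}[label=\roman*)]
\item For $n\ge2$, $p>2$ and $1<q\le2$, \eqref{eq:CZ} holds if and only if $q>q_n$.
\item For $n\ge3$ and $p>1$, $(\mathrm{CZ}_2)$ holds if and only if $p<3+\frac2{n-2}$.
\item For $n\ge4$ and $p\ge17$, \eqref{eq:CZ} holds for no $q\in(1,\infty)$.
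\end{enumerate}
\end{cor}

The Sobolev estimate for the gradient, which would follow from \eqref{eq:CZ}, survives above the critical exponent for every $p>2$.

\begin{theorem}[Gradient estimate]\label{thm:grad}
Let $(\X,\mathsf d,\mm)$ be a compact $\RCD(0,N)$ space of essential dimension at least two, with $N\in(2,\infty)$ and $\mm(\X)=1$. Let $p>2$ and $q_N<q<N$. Then every Lipschitz $u\in\dom(\Delta)$ satisfies
\begin{equation}\label{eq:grad}
\|\nabla u\|_{L^{Nq/(N-q)}}\le C(N,p,q)\operatorname{diam}(\X)\,\|\Np u\|_{L^q}.
\end{equation}
On the round sphere $\mathbb S^n$, both \eqref{eq:grad} and the Hessian estimate for $\Np$ fail for $1<q\le q_n$, whatever the constant.
\end{theorem}

We do not decide whether every $p$-harmonic function in $\R^n$ belongs to $W^{2,2}_{\rm loc}$, the question recalled in \cite[\S6.1]{BV}. Our counterexamples have a nonzero right-hand side. They show that, outside \eqref{eq:cordes}, an answer cannot come from the corresponding estimate with $L^2$ data.

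\subsection*{Overview of the strategy}
For Theorem \ref{thm:pos}, we replace $u$ by a function $v$ with $|\Delta v|\le\lambda$ that agrees with $u$ outside a set of controlled measure. We apply the integrated Bochner inequality to $v$ and integrate in $\lambda$ (\S\ref{sec:trunc}). The replacement is a signed form of partial balayage \cite{GS}. Obstacle problems of this kind have recently been used in place of the Calder\'on--Zygmund decomposition in the study of Riesz transforms, and we claim neither this idea nor the Euclidean case of Proposition \ref{prop:burk} as new. The function produced by the integration in $\lambda$ is Burkholder's \cite{Bu}, and the integration itself is a device from martingale theory \cite{Os}. What we add is that the dimensional term in the Bochner inequality leads exactly to $q_N$.

For Theorem \ref{thm:neg}, the fundamental solution of $\Delta_p$ in $\R^k$ can be flattened near its pole at small cost in $L^q$ if $q<q_k$. It can be cut off near infinity at small cost if $q>q_k$. So it gives a counterexample only for $q=q_k$. To reach the exponents in between, we use a periodic row of poles (\S\ref{sec:row}). This function is $k$-dimensional near the poles and $(k-1)$-dimensional at infinity, so both operations are cheap when $q_{k-1}<q<q_k$. The row has critical points, near which no $W^{2,q}$ bound is available in advance. We handle them by monotonicity and a blow-up argument.

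\section{Preliminaries}

\subsection{Second-order calculus on RCD spaces}
Let $(\X,\mathsf d,\mm)$ be a compact $\RCD(0,N)$ space with $2\le N<\infty$ and essential dimension $\ell\le N$. It is doubling and supports Poincar\'e and Sobolev inequalities. We use the calculus of \cite{Gi,Han}, summarized in \cite[\S2]{BV}.

The space $\dom(\Delta)$ consists of the $u\in W^{1,2}(\X)$ with $\Delta u\in L^2$. For such $u$ we have $\Hess u\in L^2$, $|\nabla u|\in W^{1,2}(\X)$ and $|\nabla|\nabla u||\le|\Hess u|$. Also $\Hess u=0$ a.e.\ on $\{\nabla u=0\}$. Put
\[
|\Hess u|_N^2:=|\Hess u|^2+\frac{(\Delta u-\tr\Hess u)^2}{N-\ell}.
\]
If $\ell=N$, then $\Delta u=\tr\Hess u$ and the last term is omitted. The improved Bochner inequality gives
\begin{equation}\label{eq:boch}
\int|\Hess u|_N^2\d\mm\le\int(\Delta u)^2\d\mm.
\end{equation}
If $e$ is a unit vector and $a=\Hess u(e,e)$, the Cauchy--Schwarz inequality gives
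\begin{equation}\label{eq:cs}
|\Hess u|_N^2\ge a^2+\frac{(\Delta u-a)^2}{N-1}=\frac{(\Delta u)^2}N+\frac N{N-1}\Big(a-\frac{\Delta u}N\Big)^2 .
\end{equation}
We can therefore define $S(u)\ge0$ by
\[
\Big(1-\frac1N\Big)S(u)^2=|\Hess u|_N^2-\frac{(\Delta u)^2}N .
\]
Then $|\Hess u|\le S(u)+|\Delta u|$. In this notation \eqref{eq:boch} becomes
\begin{equation}\label{eq:S1}
\int S(u)^2\d\mm\le\int(\Delta u)^2\d\mm,
\end{equation}
and \eqref{eq:cs} becomes
\begin{equation}\label{eq:S2}
\Big|\Hess u(\nu,\nu)-\frac{|\nu|^2}N\Delta u\Big|\le\Big(1-\frac1N\Big)|\nu|^2S(u)\qquad\forall\,\nu\in L^0(T\X).
\end{equation}

\begin{lemma}[Locality]\label{lem:loc}
If $w\in\dom(\Delta)$, then $\Hess w=0$ and $\Delta w=0$ a.e.\ on $\{w=0\}$.
\end{lemma}

\begin{proof}
Since $\nabla w=0$ a.e.\ on $\{w=0\}$, only the claim on $\Delta w$ needs proof. Set $\phi=|\nabla w|$. Almost every $x\in\{\phi=0\}$ is a density point of this set, a Lebesgue point of $\Delta w$, and a Lebesgue point of $|\nabla\phi|$ with value $0$. At such a point the Poincar\'e inequality gives $\int_{B_r(x)}\phi\d\mm=o(r)\,\mm(B_r(x))$. With $\eta=(1-\mathsf d(x,\cdot)/r)_+$ we obtain
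\[
\Big|\int\eta\,\Delta w\d\mm\Big|\le\frac1r\int_{B_r(x)}\phi\d\mm=o\big(\mm(B_r(x))\big).
\]
By doubling, $\int\eta\d\mm\ge c\,\mm(B_r(x))$. Hence $\Delta w(x)=0$.
\end{proof}

\subsection{Euclidean $p$-harmonic functions}
We use the comparison principle, the strong maximum principle and Hopf's lemma \cite{Va}. We also use the following classical facts \cite{DB,Le,To}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} There is $\alpha>0$ such that every $p$-harmonic function in $B_r$ satisfies $[\nabla u]_{C^\alpha(B_{r/2})}\le Cr^{-\alpha}\sup_{B_r}|\nabla u|$. It is smooth on $\{\nabla u\ne0\}$.
\item\label{P2} A locally bounded sequence of $p$-harmonic functions subconverges in $C^1_{\rm loc}$ to a $p$-harmonic function $u$. The convergence is in $C^2_{\rm loc}$ on $\{\nabla u\ne0\}$.
\item\label{P3} Let $u\in W^{1,p}(\Omega)$ be $p$-harmonic in a bounded open set $\Omega$. The unique minimizer $u_\eps$ of $\int_\Omega(|\nabla v|^2+\eps^2)^{p/2}$ in $u+W^{1,p}_0(\Omega)$ is smooth in $\Omega$. As $\eps\to0$, it converges to $u$ in the sense of \ref{P2}.
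\end{enumerate}

\section{Truncation of the Laplacian}\label{sec:trunc}

In this section $\X$ is as in Theorem \ref{thm:pos}. We fix $u\in\dom(\Delta)$ and write
\[
g=|\Delta u|,\qquad S=S(u),\qquad T=S+g .
\]

\begin{lemma}[Truncation]\label{lem:trunc}
For every $\lambda>0$ there is a Borel set $E$ such that $g\le\lambda$ a.e.\ outside $E$ and
\begin{equation}\label{eq:trunc}
\lambda\,\mm(E)\le\int_Eg\d\mm,\qquad\int_{\X\setminus E}(S^2-g^2)\d\mm\le\lambda^2\mm(E).
\end{equation}
\end{lemma}

\begin{proof}
Consider on $W^{1,2}(\X)$ the continuous convex functional
\[
J(w)=\int\Big(\tfrac12|\nabla w|^2+w\Delta u+\lambda|w|\Big)\d\mm .
\]
It is coercive, since $\int w\Delta u\d\mm\ge-\|\nabla u\|_{L^2}\|\nabla w\|_{L^2}$ and the Poincar\'e inequality holds. Let $w$ be a minimizer and put $E=\{w\ne0\}$. The Euler--Lagrange equation says that $w\in\dom(\Delta)$ and
\[
\Delta w=\Delta u+\lambda\sigma,\qquad|\sigma|\le1,\qquad\sigma=\operatorname{sign}w\ \text{ on }E .
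\]
Test this equation with $(-1)\vee(w/\eps)\wedge1$, discard the gradient term and let $\eps\to0$. This gives $\int_E(\Delta u\operatorname{sign}w+\lambda)\d\mm\le0$, hence the first inequality in \eqref{eq:trunc}.

The function $v=u-w$ satisfies $|\Delta v|\le\lambda$, with equality on $E$. By Lemma \ref{lem:loc}, $\Delta v=\Delta u$ and $S(v)=S$ a.e.\ outside $E$. In particular $g\le\lambda$ there. Applying \eqref{eq:S1} to $v$ gives
\[
\int_{\X\setminus E}(S^2-g^2)\d\mm\le\int_E\big(\lambda^2-S(v)^2\big)\d\mm\le\lambda^2\mm(E).\qedhere
\]
\end{proof}

\begin{prop}[Key inequality]\label{prop:burk}
For $1<q\le2$,
\begin{equation}\label{eq:burk}
\int T^{q-1}\big((q-1)S-g\big)\d\mm\le0 .
\end{equation}
\end{prop}

\begin{proof}
For $q=2$ this is \eqref{eq:S1}, so let $q<2$. Multiply the first inequality in \eqref{eq:trunc} by $2\lambda$ and add the second. We get
\[
\int_{\X\setminus E}(S^2-g^2)\d\mm+\int_E(\lambda^2-2\lambda g)\d\mm\le0 .
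\]
Define
\[
B_\lambda=\begin{cases}\lambda^2-2\lambda g&\text{where }\lambda\le T,\\ S^2-g^2&\text{where }\lambda>T.\end{cases}
\]
The difference between the first and second expression is $(\lambda-g)^2-S^2$. It is nonnegative for $\lambda>T$ and nonpositive for $g\le\lambda\le T$. Thus $B_\lambda\le\lambda^2-2\lambda g$ everywhere, and $B_\lambda\le S^2-g^2$ a.e.\ outside $E$. Consequently $\int B_\lambda\d\mm\le0$ for every $\lambda>0$.

We multiply by $\lambda^{q-3}$ and integrate. Fubini's theorem applies because $|B_\lambda|\le3T\min\{\lambda,T\}$ and $T\in L^q$. Finally,
\[
\int_0^\infty B_\lambda\lambda^{q-3}\d\lambda=T^{q-1}\Big(\frac{S+g}q-\frac{2g}{q-1}+\frac{S-g}{2-q}\Big)=\frac{2\,T^{q-1}\big((q-1)S-g\big)}{q(q-1)(2-q)} .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:abs}
Suppose that $g\le F+\kappa S$ a.e., where $F\ge0$ is a function and $\kappa\in[0,1)$ is a constant. Then, for $1+\kappa<q\le2$,
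\[
\|T\|_{L^q}\le\frac q{q-1-\kappa}\|F\|_{L^q}.
\]
\end{cor}

\begin{proof}
The hypothesis gives $(1+\kappa)S\ge T-F$. Since $(q-1)S-g=qS-T$, inequality \eqref{eq:burk} yields
\[
(q-1-\kappa)\int T^q\d\mm\le q\int T^{q-1}F\d\mm .
\]
We conclude by H\"older's inequality.
\end{proof}

\section{A periodic row of poles}\label{sec:row}

Fix $p>2$ and an integer $k\ge2$. We write $x=(x',z)\in\R^{k-1}\times\R$ and $\rho=|x'|$. A function is \emph{axisymmetric} if it has the form $U(\rho,z)$.

\subsection{Monotone axisymmetric solutions}

\begin{lemma}\label{lem:off}
Let $u=U(\rho,z)$ be $p$-harmonic in $\{\rho>0\}$, with $U_\rho\le0$. Then either $u$ is an affine function of $z$, or $U_\rho<0$ everywhere. In both cases there are $c,K>0$, depending only on $k$ and $p$, such that
\[
|U_\rho(\rho,z)|\ge c\rho^K|U_\rho(1,z)|\qquad\text{for }0<\rho\le1 .
\]
\end{lemma}

\begin{proof}
It suffices to prove a uniform Harnack inequality for $-U_\rho$ on the discs of the $(\rho,z)$-plane with center $(\rho_0,z_0)$ and radius $\rho_0/8$. By scaling we take $\rho_0=1$. Apply \ref{P3} on the solid of revolution generated by the concentric disc of radius $3/4$. By uniqueness the approximations are axisymmetric. Their profiles $U_\eps$ solve
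\[
A:D^2U_\eps+\frac{k-2}\rho\,\partial_\rho U_\eps=0,\qquad A=I+(p-2)\frac{\nabla U_\eps\otimes\nabla U_\eps}{|\nabla U_\eps|^2+\eps^2}.
\]
Divide by $A_{zz}$ and differentiate in $\rho$. The function $v=-\partial_\rho U_\eps$ satisfies
\[
\partial_\rho\Big(\frac{A_{\rho\rho}v_\rho+2A_{\rho z}v_z+(k-2)v/\rho}{A_{zz}}\Big)+v_{zz}=0 .
\]
This equation is in divergence form, and its principal quadratic form is $A/A_{zz}$. It is therefore uniformly elliptic with bounded coefficients, independently of $\eps$.

On the disc of radius $1/2$ we have $v+\delta_\eps\ge0$ for some $\delta_\eps\to0$. The function $v+\delta_\eps$ solves the same equation, with right-hand side the divergence of a field bounded by $C\delta_\eps$. By \cite[Theorems 8.17 and 8.18]{GT},
\[
\sup(v+\delta_\eps)\le C\inf(v+\delta_\eps)+C\delta_\eps
\]
on the disc of radius $1/8$. Now let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:on}
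Let $u=U(\rho,z)$ be $p$-harmonic near $P=(0,z_0)$. Suppose that $U_\rho<0$ for $\rho>0$ and that $U(0,\cdot)$ is monotone near $z_0$. Then $\nabla u(P)\ne0$.
\end{lemma}

\begin{proof}
The hyperplane $\{z=z_0\}$ splits a small ball around $P$ into two halves. In one of them $u\le U(0,z)\le u(P)$, and $u$ is not constant. The strong maximum principle and Hopf's lemma give the claim.
\end{proof}

\subsection{Construction of the row}
Let $Y=\R^{k-1}\times(\R/2\mathbb Z)$, and set $o=(0,0)$, $s=(0,1)$ and $d=\operatorname{dist}(\cdot,o)$. We identify functions on $Y$ with periodic functions on $\R^k$. Put
\[
\varphi(t)=\max\Big\{t^{-\frac{k-1}{p-1}},\,t^{-\frac{k-2}{p-1}}\Big\}.
\]

\begin{prop}\label{prop:G}
There is an axisymmetric $p$-harmonic function $G$ on $Y\setminus\{o\}$, even in $z$, with the following properties.
\begin{enumerate}[label=\roman*)]
\item $G$ is nonincreasing in $\rho$ and in $z\in[0,1]$.
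\item $|\nabla G|\le C\varphi(d)$.
\item $\int_Y|\nabla G|^{p-2}\nabla G\cdot\nabla\chi=1$ for every $\chi\in C_c^\infty(Y)$ that equals $1$ near $o$.
\item $G_\rho<0$ for $\rho>0$, and $\nabla G\neq0$ on $Y\setminus\{o,s\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j\ge2$ let $\Omega_j=\{d>1/j,\ \rho<j\}$. Let $w_j\in C(Y)$ be the capacitary potential: it is $p$-harmonic in $\Omega_j$, equals $1$ on $\{d\le1/j\}$, and equals $0$ on $\{\rho\ge j\}$. Set $G_j=t_jw_j$, where $t_j^{p-1}\int|\nabla w_j|^p=1$. By uniqueness, $G_j$ is axisymmetric and even in $z$.

Testing the equation with $\chi-w_j$ gives iii) for $G_j$ when $j$ is large. Testing with $(w_j-a)_+\wedge(b-a)-(b-a)w_j$, for $0\le a<b\le1$, and rescaling gives
\begin{equation}\label{eq:band}
\int_{\{G_j\in I\}}|\nabla G_j|^p\le|I|\qquad\text{for every interval }I.
\end{equation}

\textsc{Step 1: Monotonicity.} Consider either the reflection $R$ in $\{x_1=\mu\}$ with $\mu>0$ and $H=\{x_1>\mu\}$, or the reflection $R\colon z\mapsto2\mu-z$ with $0<\mu<1$ and $H=\{\mu<z<\mu+1\}$. For $x\in H$ we have $d(Rx)\le d(x)$ and $\rho(Rx)\le\rho(x)$.

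Suppose that $x\in H$ and $w_j(x)>w_j(Rx)$. Then $\rho(x)<j$ and $d(Rx)>1/j$, so both $x$ and $Rx$ lie in $\Omega_j$. Hence $w_j$ and $w_j\circ R$ are $p$-harmonic on the bounded open set of such points, and they agree on its boundary. By comparison this set is empty. This proves i) for $G_j$.

\textsc{Step 2: Gradient bound.} Let $\delta=\operatorname{dist}(\cdot,Y\setminus\Omega_j)$ and let $\tau>0$ be small. Let $x_0$ maximize $|\nabla G_j|/\varphi(\delta-\tau)$ on $\{\delta>\tau\}$. Put $M=|\nabla G_j(x_0)|$ and $r=(\delta(x_0)-\tau)/2$.

On the ball $B_r(x_0)$ of $\R^k$ we have $|\nabla G_j|\le CM$. By \ref{P1}, $|\nabla G_j|\ge M/2$ on $B_{cr}(x_0)$. The image of this ball in $Y$ has measure at least $c\min\{r^k,r^{k-1}\}$, and $G_j$ oscillates on it by at most $CMr$. So \eqref{eq:band} gives
\[
M^p\min\{r^k,r^{k-1}\}\le CMr,\qquad\text{that is,}\qquad M\le C\varphi(2r).
\]
Letting $\tau\to0$, we obtain $|\nabla G_j|\le C\varphi(\delta)$ in $\Omega_j$, with $C=C(k,p)$.

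\textsc{Step 3: Limit.} By \ref{P2}, a subsequence of $G_j-G_j(s)$ converges to a function $G$ satisfying i)--iii). By iii), $G$ is not constant. Being periodic, it is not an affine function of $z$. Now iv) follows from Lemmas \ref{lem:off} and \ref{lem:on}.
\end{proof}

\subsection{Hessian bounds on three annuli}

\begin{prop}\label{prop:annuli}
The function $G$ has the following properties.
\begin{enumerate}[label=\roman*)]
\item For small $r$, $|\Hess G|\le C\varphi(r)/r$ on $\{r\le d\le2r\}$.
\item For large $r$, $|\Hess G|\le C\varphi(r)/r$ on $\{r\le\rho\le2r\}$.
\item There is a sequence $r_j\to0$ such that $|\Hess G|\le C/r_j$ on $\{r_j\le\operatorname{dist}(\cdot,s)\le2r_j\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For i) and ii), set
\[
G^r(x)=\frac{G(rx)-G(re_1)}{r\varphi(r)} .
\]
By Proposition \ref{prop:G} ii), these functions are locally bounded on $\R^k\setminus\{0\}$ as $r\to0$, and on $\{\rho>0\}$ as $r\to\infty$. In view of \ref{P2}, it suffices to show that no subsequential limit $\bar G$ has a critical point.

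As $r\to0$, the limit is even in $z$ and nonincreasing in $\rho$ and $|z|$. It is not constant: apply Proposition \ref{prop:G} iii) to $\chi(x/r)$ and use $\varphi(r)^{p-1}r^{k-1}=1$. Being even, it is not an affine function of $z$. Lemmas \ref{lem:off} and \ref{lem:on} give $\nabla\bar G\ne0$.

As $r\to\infty$, the period $2/r$ tends to zero, so $\bar G$ depends only on $\rho$. It is not constant: apply Proposition \ref{prop:G} iii) to $\chi(x'/r)$ and use $\varphi(r)^{p-1}r^{k-2}=1$. Lemma \ref{lem:off} gives $\nabla\bar G\ne0$.

For iii), let $\omega(r)=\sup_{B_r(s)}|G-G(s)|$ for $r\le1/2$. By Lemma \ref{lem:off} and the gradient bound,
\[
cr^{K+1}\le\omega(r)\le Cr .
\]
Let $r_j$ maximize $\omega(r)/r^{K+2}$ on $[1/j,1/2]$. Then $r_j\to0$, and $\omega(tr_j)\le t^{K+2}\omega(r_j)$ for $1\le t\le1/(2r_j)$. Along a subsequence, $(G(s+r_jx)-G(s))/\omega(r_j)$ therefore converges to an entire $p$-harmonic function $\bar G$, with $\bar G(0)=0$ and $\sup_{B_1}|\bar G|=1$.

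This limit is even in $z$, nonincreasing in $\rho$ and nondecreasing in $|z|$. By Lemmas \ref{lem:off} and \ref{lem:on}, $\nabla\bar G\ne0$ outside the origin. Hence $|\Hess G|\le C\omega(r_j)/r_j^2\le C/r_j$ on the required annuli.
\end{proof}

\begin{cor}\label{cor:row}
If $q_{k-1}<q<q_k$, there are $v_j\in C_c^\infty(Y)$ with $\|\Np v_j\|_{L^q}\to0$ and $\|\Hess v_j\|_{L^q}\ge c>0$.
\end{cor}

\begin{proof}
Let $r_j$ be as in Proposition \ref{prop:annuli} iii), and let $R_j\to\infty$. With standard cut-off functions, interpolate between $G$ and a constant on each of the annuli
\[
\{r_j\le d\le2r_j\},\qquad\{r_j\le\operatorname{dist}(\cdot,s)\le2r_j\},\qquad\{R_j\le\rho\le2R_j\}.
\]
The constants are $G(r_je_1)$, $G(s)$ and $G(R_je_1)$, respectively. The resulting function is smooth, and it is constant near $o$, near $s$ and near infinity. Subtract the last constant to obtain $v_j$.

Outside the annuli $\Np v_j=0$. On them we use $|\Np v_j|\le C|\Hess v_j|$, together with Propositions \ref{prop:G} ii) and \ref{prop:annuli}. Since $1+\frac{i-1}{p-1}=i/q_i$ for every $i$,
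\[
\|\Np v_j\|_{L^q}^q\le C\Big(r_j^{\,k(1-q/q_k)}+r_j^{\,k-q}+R_j^{\,(k-1)(1-q/q_{k-1})}\Big).
\]
This tends to zero because $q_{k-1}<q<q_k<k$.

Finally, $G$ is even and nonconstant, so its Hessian does not vanish identically on $Y\setminus\{o,s\}$. On each compact subset of this set, $\Hess v_j=\Hess G$ for large $j$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorems \ref{thm:pos} and \ref{thm:neg} and of Corollary \ref{cor:range}}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Put $f=\Delta u+(p-2)\Hess u(\nu,\nu)$ and $b=(p-2)|\nu|^2\in[0,p-2]$. By \eqref{eq:S2},
\[
\Big(1+\frac bN\Big)|\Delta u|\le|f|+b\Big(1-\frac1N\Big)S(u).
\]
The quotient $b(N-1)/(N+b)$ increases with $b$, and it equals $q_N-1$ at $b=p-2$. Hence $|\Delta u|\le|f|+(q_N-1)S(u)$. Corollary \ref{cor:abs} gives \eqref{eq:main}, since $|\Hess u|$ and $|\Delta u|$ are both at most $S(u)+|\Delta u|$.
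\end{proof}

\begin{remark}[General Cordes operators]\label{rmk:cordes}
A compactly supported function on $\R^n$ can be regarded as a function on a large flat torus, so the results above apply to it. Let $A(x)$ be a measurable field of positive definite matrices with $\tr A=n$. Suppose that
\[
\sqrt{1-1/n}\,|A-I|\le\kappa<1,
\]
which is the Cordes condition. Then $|\Delta u|\le|A:\Hess u|+\kappa S(u)$. Corollary \ref{cor:abs} thus gives the $W^{2,q}$ estimate for $1+\kappa<q\le2$. By Theorem \ref{thm:neg}, the exponent $1+\kappa$ cannot be lowered.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
\textsc{Step 1: Adding variables.} It suffices to make the ratio $\|\Np v\|_{L^q}/\|\Hess v\|_{L^q}$ arbitrarily small among $v\in C_c^\infty(\R^a\times(\R/2\mathbb Z)^b)$, for some $a,b$ with $a+b\le n$.

Indeed, if $a<n$, view $v$ as a function on $\R^a\times\R^{n-a}$ that is periodic in the last variables. Multiply it by a cut-off equal to $1$ on $[-L,L]^{n-a}$, with a transition layer of unit width. The interior contributions to the $q$-th powers of the two norms are proportional to $L^{n-a}$, while the layer contributes $O(L^{n-a-1})$. Now let $L\to\infty$ through the integers.

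\textsc{Step 2: Case} i). Choose $k\in\{2,\dots,n\}$ with $q_{k-1}<q\le q_k$. If $q<q_k$, apply Corollary \ref{cor:row}.

If $q=q_k$, let $\Phi$ be a radial $p$-harmonic function on $\R^k\setminus\{0\}$ with $|\nabla\Phi|=|x|^{-(k-1)/(p-1)}$. Then $|\Hess\Phi|^q=c|x|^{-k}$. Interpolate between $\Phi$ and constants on $\{r\le|x|\le2r\}$ and on $\{1\le|x|\le2\}$, as in Corollary \ref{cor:row}. The resulting $v\in C_c^\infty(\R^k)$ satisfies
\[
\|\Np v\|_{L^q}^q\le C,\qquad\|\Hess v\|_{L^q}^q\ge c\log\frac1{2r}.
\]
Let $r\to0$.

\textsc{Step 3: Case} ii). There is a planar $p$-harmonic function $h$ that is homogeneous of degree $1+\alpha_p$ and whose only critical point is the origin \cite{Ar,IM}. Since $q(1-\alpha_p)\ge2$, its Hessian is not in $L^q(B_{1/2})$.

Let $h_\eps$ be given by \ref{P3} on $B_2$. These functions are bounded in $C^1(\overline B_1)$ and in $C^2(\overline B_1\setminus B_{1/2})$. By Fatou's lemma,
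\[
A_\eps:=\int_{B_{1/2}}|\Hess h_\eps|^q\to\infty\qquad\text{as }\eps\to0 .
\]
The function $h_\eps(x)+\eps z$ is smooth and $p$-harmonic in $B_2\times\R$. Set
\[
v(x,z)=\eta(x)\chi(z)\big(h_\eps(x)+\eps z\big).
\]
Here $\eta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$, and $\chi$ equals $1$ on $[-1/\eps,1/\eps]$ with a transition layer of unit width. Then
\[
\|\Np v\|_{L^q}^q\le C(\eps^{-1}+A_\eps),\qquad\|\Hess v\|_{L^q}^q\ge\eps^{-1}A_\eps .
\]
The ratio tends to zero.

\textsc{Step 4: A singular function.} Choose disjoint closed cubes $Q_j\subset\R^n\setminus\{0\}$ shrinking to the origin. Since \eqref{eq:CZ} fails and is scale invariant, there are $u_j\in C_c^\infty(\operatorname{int}Q_j)$ with $\|\Hess u_j\|_{L^q}=1$ and $\|\Np u_j\|_{L^q}\le2^{-j}$.

Divide $Q_j$ into $M^n$ equal cubes and place a translate of $M^{-2}u_j(M\,\cdot)$ in each. This preserves both norms and $\sup|\Hess u_j|$, and it divides $\sup|\nabla u_j|$ by $M$. Taking $M$ large, we may thus assume that $\|u_j\|_{C^{1,j/(j+1)}}\le2^{-j}$. The function $u=\sum_ju_j$ has the required properties.
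\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Item i) follows from Theorem \ref{thm:pos} on flat tori and from Theorem \ref{thm:neg}. For $p>2$, item ii) is its case $q=2$. For $1<p\le2$, item ii) follows from Remark \ref{rmk:cordes} with $\kappa=(2-p)(n-1)/(n+p-2)<1$.

For iii), the inequality $q_4\ge2/(1-\alpha_p)$ is equivalent to $2p-12\ge\sqrt{p^2+12p-12}$, that is, to $p\ge10+\sqrt{48}$. Since $q_n\ge q_4$ for $n\ge4$, the two ranges in Theorem \ref{thm:neg} then cover $(1,\infty)$.
\end{proof}

\subsection{Proof of the gradient estimate}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
By scaling we assume $\operatorname{diam}(\X)=1$. Put
\[
r=\frac{Nq}{N-q},\qquad a=\|\nabla u\|_{L^r},\qquad f=\Np u,\qquad F=\|f\|_{L^q}.
\]
The hypothesis $q>q_N$ is equivalent to $r>N(p-1)/(N-1)$. It implies $\frac1q+\frac{p-2}r<1$.

\textsc{Step 1: A bound in $L^1$.} Letting $\eps\to0$ in \cite[Lemma 4.2]{BV} gives $\Delta_pu=|\nabla u|^{p-2}f$. By H\"older's inequality, $\mu:=\|\Delta_pu\|_{L^1}\le Fa^{p-2}$.

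Assume that $0$ is a median of $u$. Testing with $(-t)\vee u\wedge t$ gives $\int_{\{|u|<t\}}|\nabla u|^p\d\mm\le t\mu$. The Poincar\'e inequality for the same truncation gives $\mm(\{|u|\ge t\})\le C\mu t^{1-p}$. Together these yield $\mm(\{|\nabla u|>t\})\le C\mu t^{1-p}$. Since $p>2$,
\begin{equation}\label{eq:L1}
\|\nabla u\|_{L^1}\le C\big(Fa^{p-2}\big)^{1/(p-1)} .
\end{equation}

\textsc{Step 2: The Sobolev inequality.} We claim that, for some $m\in(1,r)$,
\begin{equation}\label{eq:sob}
a\le C\big(F+\|\nabla u\|_{L^m}\big).
\end{equation}
For $q\le2$ this follows, with $m=q$, from Theorem \ref{thm:pos} and the Sobolev inequality for $|\nabla u|$.

For $q>2$ take $m=r(N-2)/N$. Then $m>2$ and $m>(p-1)(N-2)/(N-1)$. In this range the weighted estimate \cite[Theorem 4.5]{BV} applies to Lipschitz $u\in\dom(\Delta)$, for every $p$. With $\eps\to0$ it reads
\[
\int|\nabla u|^{m-2}|\Hess u|^2\d\mm\le C\int|\nabla u|^{m-2}f^2\d\mm .
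\]
The right-hand side is at most $CF^2a^{m-2}$, because $\frac2q+\frac{m-2}r=1$. The Sobolev inequality for $|\nabla u|^{m/2}$ now gives
\[
a^m\le CF^2a^{m-2}+C\|\nabla u\|_{L^m}^m,
\]
and \eqref{eq:sob} follows.

Interpolating $L^m$ between $L^1$ and $L^r$, we get $a\le C(F+\|\nabla u\|_{L^1})$. By \eqref{eq:L1} and Young's inequality, $a\le CF$.

\textsc{Step 3: Sharpness.} On $\mathbb S^n$ let $t$ be the distance from a pole, and set $\beta=(n-1)/(p-1)$. Let $\zeta\colon\R\to[0,1]$ be smooth, with $\zeta=1$ on $(-\infty,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Define smooth radial functions $u_j$ by
\[
u_j'(t)=\lambda_j(t)(\sin t)^{-\beta},\qquad\lambda_j(t)=\zeta\Big(\frac1j\log\frac1{\sin t}\Big).
\]
Then
\[
\Np u_j=(p-1)u_j''+(n-1)\cot t\;u_j'=(p-1)\lambda_j'(\sin t)^{-\beta}.
\]
Since $(1+\beta)q_n=n$,
\[
\|\Np u_j\|_{L^{q_n}}^{q_n}\le Cj^{-q_n}\int_{\{\sin t\ge e^{-j}\}}\frac{\mathrm dt}{\sin t}\le Cj^{1-q_n}\to0 .
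\]
On the other hand, $u_j'=(\sin t)^{-\beta}$ in a fixed neighbourhood of the equator. Hence neither $\nabla u_j$ nor $\Hess u_j$ tends to zero in $L^1$.
\end{proof}

\end{document}
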